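\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Sharp Convergence Rates for Eigenvalues\\
of the $p$-Laplacian in Periodic Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the variational Dirichlet eigenvalues of $p$-Laplace type operators with
measurable $\e$-periodic coefficients satisfy
$|\lambda_{\e,k}-\lambda_{0,k}|\le C\e\,\lambda_{0,k}^{1+1/p}$ for every $1<p<\infty$.
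The domain is $C^{1,\alpha}$, or convex in the scalar case.
Both exponents are optimal. In Lipschitz domains the estimate holds up to a logarithm.
\end{abstract}

\section{Introduction}

The subject of this paper is the speed at which the eigenvalues of a quasilinear operator
with a fine periodic structure approach those of its homogenized limit.
Fix $d\ge 2$, $m\ge 1$ and $1<p<\infty$, and for $\R^m$-valued functions $u$ let
\begin{equation}\label{operator}
\mathcal{L}_\e(u)=-\dv a(x/\e,\nabla u),\qquad a(y,\zeta)=D_\zeta W(y,\zeta),\qquad \e>0 .
\end{equation}
The integrand $W$ is measurable in $y\in\R^d$, is $C^1$ and convex in
$\zeta\in\R^{m\times d}$, and satisfies
\begin{equation}\label{periodic}
W(y+z,t\zeta)=|t|^p\,W(y,\zeta)\quad\text{ for } z\in\Z^d \text{ and } t\in\R .
\end{equation}
Put $q=p/(p-1)$, $\bar p=\max\{p,2\}$ and $\bar q=\max\{q,2\}$.
Our ellipticity condition is that, for some $\Lambda>0$,
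\begin{equation}\label{structure}
|\zeta-\zeta'|\le \Lambda\, N^{\frac1p-\frac1{\bar p}}\, b^{\frac1{\bar p}},
\qquad
|a(y,\zeta)-a(y,\zeta')|\le \Lambda\, N^{\frac1q-\frac1{\bar q}}\, b^{\frac1{\bar q}},
\end{equation}
where
$$
N=|\zeta|^p+|\zeta'|^p,\qquad
b=b(y;\zeta,\zeta')=\big(a(y,\zeta)-a(y,\zeta')\big)\cdot(\zeta-\zeta').
$$
For $m=1$ this is the class of operators studied in \cite{BCR,FPS1,FPS2}.
The model case is $W=\frac1p (A(y)\zeta\cdot\zeta)^{p/2}$, with $A$ periodic, symmetric,
bounded and uniformly positive.
The homogenized operator is $\mathcal{L}_0(u)=-\dv \ha(\nabla u)$, where $\ha=D\hW$,
\begin{equation}\label{cell}
\hW(\zeta)=\min_{\chi\in W^{1,p}_{\rm per}(Y;\R^m)}\int_Y W(y,\zeta+\nabla\chi)\,dy,
\qquad Y=[0,1)^d .
\end{equation}

Let $\Omega$ be a bounded domain. Write $\mathcal{E}_\e(u)=\int_\Omega W(x/\e,\nabla u)\,dx$
and $\mathcal{E}_0(u)=\int_\Omega \hW(\nabla u)\,dx$.
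For $\e\ge0$ the variational eigenvalues of the Dirichlet problem for
$\mathcal{L}_\e(u)=\lambda|u|^{p-2}u$ are
\begin{equation}\label{minimax}
\lambda_{\e,k}=\inf_{\mathcal{C}\in\Gamma_k}\ \max_{u\in\mathcal{C}}\ p\,\mathcal{E}_\e(u),
\qquad k=1,2,\dots .
\end{equation}
Here $\Gamma_k$ consists of the compact symmetric subsets of
$\{u\in W^{1,p}_0(\Omega;\R^m):\|u\|_{L^p}=1\}$ with Krasnoselskii genus at least $k$.
Our main result bounds $\lambda_{\e,k}-\lambda_{0,k}$ for all $\e$ and $k$ at once.

\begin{thm}\label{thm-A}
Assume (\ref{periodic})--(\ref{structure}).
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain for some $\alpha>0$, or let $m=1$ and let
$\Omega$ be a bounded convex domain. Then
\begin{equation}\label{main}
|\lambda_{\e,k}-\lambda_{0,k}|\le C\,\e\,\lambda_{0,k}^{1+\frac1p}
\quad\text{ for all } \e>0 \text{ and } k\ge1 .
\end{equation}
In an arbitrary bounded Lipschitz domain, (\ref{main}) holds with its right side multiplied by
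$\log\big(2+\e^{-1}\lambda_{0,k}^{-1/p}\big)$.
The constant $C$ is determined by $d$, $m$, $p$, $\Lambda$ and $\Omega$.
\end{thm}

\begin{remark}\label{remark-weyl}
For $m=1$ one has $\lambda_{0,k}\approx k^{p/d}$ \cite{Fr}, so the bound in (\ref{main}) is
$C\e\,k^{(p+1)/d}$. An oscillating weight in front of $|u|^{p-2}u$ may also be allowed; see
Remark \ref{remark-weight}.
We do not know whether the logarithm is needed in Lipschitz domains.
\end{remark}

For $p=2$, estimate (\ref{main}) is a theorem of Kenig, Lin and Shen \cite{KLS2}.
They treat $C^{1,1}$ domains, and convex domains if $m=1$, and they assume H\"older continuous
coefficients if $m\ge2$. Linear estimates with a logarithmic loss in Lipschitz domains go back to
\cite{KLS1}.
For $p\neq2$, the convergence $\lambda_{\e,k}\to\lambda_{0,k}$ was proved by Baffico, Conca and
Rajesh \cite{BCR} for $k=1$ and by Champion and De Pascale \cite{CD} for all $k$.
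The question of the rate was taken up by Fern\'andez Bonder, Pinasco and Salort
\cite{FPS1,FPS2}. They obtained (\ref{main}) when only a weight oscillates and the differential
operator does not depend on $\e$. Unbounded weights are considered in the recent paper \cite{Sal}.
An oscillating principal part is treated in \cite{FPS2} for $d=1$, where a change of variables
turns it into a weight.
For error estimates for solutions of monotone equations with $p$-growth we refer to \cite{WXZ,CG}.
When $d\ge2$, $p\neq2$ and the principal part oscillates, we are not aware of an earlier bound of
order $\e$, even for $k=1$.

Two things stand in the way. The boundary layer limits the usual corrector estimate to a
fractional power of $\e$, and the arguments that recover the full power when $p=2$ are linear.
In addition, although $\ha$ inherits (\ref{structure}), the two-sided bound
$b\approx(|\zeta|+|\zeta'|)^{p-2}|\zeta-\zeta'|^2$ is not available for $\ha$ in general
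(see the discussion in \cite{CG}). The regularity theory of the $p$-Laplacian therefore cannot
be applied to $\mathcal{L}_0$.

We deduce Theorem \ref{thm-A} from an estimate for the energies
\begin{equation}\label{def-J}
J_\e(f)=\max_{u\in W^{1,p}_0(\Omega;\R^m)}
\Big\{\int_\Omega f\cdot u\,dx-\mathcal{E}_\e(u)\Big\},\qquad \e\ge0 .
\end{equation}
Call $\Omega$ \emph{regular} if it is $C^{1,\alpha}$, or if it is convex and $m=1$.
Set $\omega(t)=t$ when $\Omega$ is regular, and $\omega(t)=t\log(2+1/t)$ otherwise.

\begin{thm}\label{thm-B}
Assume (\ref{periodic})--(\ref{structure}), and let $\Omega$ be a bounded Lipschitz domain.
Let $f\in L^q(\Omega;\R^m)$, with $\nabla f\in L^q(\Omega)$ if $p>2$.
Then for all $\e>0$ and $\mu\ge1$,
\begin{equation}\label{energy}
|J_\e(f)-J_0(f)|\le C\,\omega(\e\mu)
\Big\{J_0(f)+\mu^{-q}\|f\|^q_{L^q(\Omega)}+\mu^{-2q}\|\nabla f\|^q_{L^q(\Omega)}\Big\},
\end{equation}
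where the last term is omitted if $p\le2$, and $C=C(d,m,p,\Lambda,\Omega)$.
\end{thm}

To prove (\ref{energy}) we enclose $J_\e(f)$ between the values given by a trial function and by a
trial flux, as in the classical method of Prager and Synge \cite{PS}.
Both are two-scale expansions in which the nonlinear correctors of \cite{DD} are averaged over
shifts of the slow variable, a device familiar from \cite{ZP}.
At distance $r$ from $\partial\Omega$ we average on the scale $\sqrt{\e r}$.
One of the two remainders is then of relative size $\e/r$.
The other is only of size $\sqrt{\e/r}$, but it appears in whichever of $W$ and its Legendre
transform has a locally Lipschitz gradient, and so it enters quadratically.
In this way each dyadic layer contributes $O(\e)$.
In a regular domain the contributions are summable, because on average the homogenized solution
is almost affine near the boundary. That fact is proved in Section 2, by a symmetrized form of
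Savar\'e's translation argument \cite{Sav}.
Section 3 contains the proof of Theorem \ref{thm-B}.
In Section 4 we pass to eigenvalues, through a nonlinear version of the comparison of inverse
operators in \cite[Section 3]{KLS2}.

Our last result, proved in Section 5, shows that the power of $\e$ in (\ref{main}) cannot be
raised and that the power of $\lambda_{0,k}$ cannot be lowered.

\begin{thm}\label{thm-C}
Let $m=1$, $d\ge2$ and $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] There are a smooth bounded convex domain and an integrand satisfying
(\ref{periodic})--(\ref{structure}) for which
$\limsup_{\e\to0}\e^{-1}|\lambda_{\e,1}-\lambda_{0,1}|>0$.
\item[\rm(ii)] For each smooth bounded domain there are such an integrand, a constant $c>0$ and
indices $k=k(\e)\to\infty$ with
$|\lambda_{\e,k}-\lambda_{0,k}|\ge c\,\e\,\lambda_{0,k}^{1+1/p}$ for all small $\e$.
\end{enumerate}
\end{thm}

\section{Estimates for the homogenized problem}

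We begin with some consequences of (\ref{structure}).
The choice $\zeta'=0$ and Euler's identity $a\cdot\zeta=pW$ give $W\approx|\zeta|^p$ and
$|a|\approx|\zeta|^{p-1}$. The Legendre transform $W^*(y,\cdot)$ is $C^1$ and homogeneous of
degree $q$, its gradient is the inverse of $a(y,\cdot)$, and
\begin{equation}\label{legendre}
W^*(y,a(y,\zeta))=(p-1)W(y,\zeta).
\end{equation}
Thus $W^*$ satisfies (\ref{structure}) with $p$ and $q$ exchanged.
Bounding $b$ by the Cauchy inequality, we also find
\begin{equation}\label{holder}
|a(y,\zeta)-a(y,\zeta')|\le C(|\zeta|+|\zeta'|)^{(p-2)_+}|\zeta-\zeta'|^{\min\{1,p-1\}} .
\end{equation}
Bounds by $N^sb^t$ with $s,t\ge0$ will often be integrated by H\"older's inequality.
For example, (\ref{structure}) remains true for fields on a measure space, with the $L^p$ and
$L^q$ norms on the left and with $\int N$ and $\int b$ on the right.

Let $\chi_\zeta$ be the minimizer in (\ref{cell}) with mean zero, and put
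$$
E_\zeta=\zeta+\nabla\chi_\zeta,\qquad F_\zeta=a(\cdot,E_\zeta),\qquad
S_\zeta^{il}=\Delta^{-1}\big(\partial_lF_{\zeta,i}-\partial_iF_{\zeta,l}\big).
$$
The indices $i,l\in\{1,\dots,d\}$ label columns and are summed when repeated, and $\Delta^{-1}$
is taken on the torus. Since $\dv F_\zeta=0$, the flux corrector $S_\zeta$ (cf.\ \cite{JKO})
satisfies
\begin{equation}\label{flux}
S_\zeta^{il}=-S_\zeta^{li},\qquad \partial_lS^{il}_\zeta=F_{\zeta,i}-\int_YF_{\zeta,i}\,dy .
\end{equation}
We write $\hb=(\ha(\zeta)-\ha(\zeta'))\cdot(\zeta-\zeta')$ and
$D(\zeta',\zeta)=\hW(\zeta')-\hW(\zeta)-\ha(\zeta)\cdot(\zeta'-\zeta)$.

\begin{lemma}\label{lemma-cell}
The integrand $\hW$ is $C^1$ and satisfies (\ref{structure}) with a larger $\Lambda$.
One has $\ha(\zeta)=\int_YF_\zeta$, $\hb=\int_Yb(y;E_\zeta,E_{\zeta'})$, and
\begin{equation}\label{corrector}
\|\chi_\zeta-\chi_{\zeta'}\|_{L^p(Y)}\le CN^{\frac1p-\frac1{\bar p}}\,\hb^{\frac1{\bar p}},
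\qquad
\|S_\zeta-S_{\zeta'}\|_{L^q(Y)}\le CN^{\frac1q-\frac1{\bar q}}\,\hb^{\frac1{\bar q}} .
\end{equation}
Moreover, for some $\gamma=\gamma(p)\in(0,1)$,
\begin{align}
|\hW(\zeta)-\hW(\zeta')|&\le C\big(N\,\hb\,\big)^{1/2},\label{W-diff}\\
|\zeta-\zeta'|^p+|\ha(\zeta)-\ha(\zeta')|^q
&\le CN^{1-\gamma}D(\zeta',\zeta)^\gamma\le CN^{1-\gamma}\,\hb^{\gamma}.\label{coercive}
\end{align}
\end{lemma}

\begin{proof}
For the moment define $\ha(\zeta)$ as $\int_YF_\zeta$.
The cell equation gives $\int_YF_\zeta\cdot E_{\zeta'}=\ha(\zeta)\cdot\zeta'$.
This yields the formula for $\hb$ and shows that $\ha(\zeta)$ is a subgradient of $\hW$.
Since $\|E_\zeta\|_{L^p(Y)}\le C|\zeta|$, integration of (\ref{structure}) over $Y$ bounds
$\|E_\zeta-E_{\zeta'}\|_{L^p}$ and $\|F_\zeta-F_{\zeta'}\|_{L^q}$ by the right sides in
(\ref{corrector}). Taking means, we obtain (\ref{structure}) and (\ref{holder}) for $\ha$.
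So $\ha$ is continuous, and $\hW$ is $C^1$ with gradient $\ha$.
Estimate (\ref{corrector}) follows from Poincar\'e's inequality and the boundedness of
$\nabla\Delta^{-1}$ on $L^q(Y)$.

For the remaining claims we may assume $N=1$.
The left side of (\ref{W-diff}) is at most $C|\zeta-\zeta'|$, and by (\ref{legendre}) it is also
at most $C|\ha(\zeta)-\ha(\zeta')|$. One of $\bar p,\bar q$ equals $2$, so (\ref{W-diff}) follows
from (\ref{structure}). Finally,
$$
\hb\ge D(\zeta',\zeta)=\int_0^1\hb\big(\zeta+t(\zeta'-\zeta),\zeta\big)\,\frac{dt}t
\ge c|\zeta-\zeta'|^{\bar p},
$$
and (\ref{holder}) for $\ha$ gives (\ref{coercive}).
\end{proof}

We now fix the setting for the rest of this section and for Section 3.
A ball $B=B(x_0,\rho)$ with $x_0\in\partial\Omega$ is called \emph{$\vartheta$-flat} if, in some
orthonormal coordinates $x=(x',x_d)$,
$$
\Omega\cap 8B=\{x_d>\psi(x')\}\cap 8B,\qquad \|\nabla\psi\|_{L^\infty(\R^{d-1})}\le\vartheta .
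$$
We replace the given Lipschitz domain by its dilate by an arbitrary factor $t\ge t_0$.
Here $t_0\ge1$ is so large that all boundary balls with $\rho\le1$ are $L$-flat for a fixed $L$,
with $\psi$ convex if the domain is convex. \emph{No constant will depend on $t$.}
The letter $\beta$ denotes an exponent that is positive if $\Omega$ is regular and zero
otherwise; it may decrease from one occurrence to the next.

Let $u_0\in W^{1,p}_0(\Omega;\R^m)$ solve $\mathcal{L}_0(u_0)=f$. Set $\xi=\nabla u_0$ and
$\sigma=\ha(\xi)$, and suppose that
\begin{equation}\label{normal}
\int_\Omega\big(|\xi|^p+|f|^q\big)\,dx\le1,\qquad\text{and}\qquad
\int_\Omega|\nabla f|^q\,dx\le1\ \text{ if } p>2 .
\end{equation}
The functions $u_0,\xi,\sigma,f$ are extended by zero. We use the notation
$\delta_zg=g(\cdot+z)-g$ and
$$
\ell(x)=\min\{\dist(x,\R^d\setminus\Omega),1\},\quad
\Omega_r=\{0<\ell\le r\},\quad U_r=\{r/4\le\ell\le4r\}.
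$$
For $0<\rho\le1$, let $\mathcal{B}_\rho$ be the family of balls of radius $\rho$ whose centers
form a maximal $\rho/4$-separated subset of $\partial\Omega$. For $B\in\mathcal{B}_\rho$ put
$$
M_B=\int_{8B}\big(|\xi|^p+\rho^q|f|^q\big)\,dx .
$$

\begin{lemma}\label{lemma-shift}
Let $B\in\mathcal{B}_\rho$ be $\vartheta$-flat, and let $|z|\le\rho$ and $z_d\le-\vartheta|z'|$.
Write $D_z=D(\xi(\cdot+z),\xi)$. Then for $\eta\in C_0^\infty(5B)$,
\begin{equation}\label{identity}
\int\eta\,D_z\,dx=\int(\delta_{-z}\eta)\,\hW(\xi)\,dx
+\int(\sigma\nabla\eta-\eta f)\cdot\delta_zu_0\,dx ,
\end{equation}
and consequently
\begin{equation}\label{crude}
\int_{4B}D_z\,dx\le C\,\frac{|z|}{\rho}\,M_B .
\end{equation}
Furthermore, for all $B\in\mathcal{B}_\rho$ and $r>0$,
\begin{equation}\label{layer}
\int_{2B\cap\Omega_r}|\xi|^p\,dx\le C\,\frac r\rho\,M_B,\qquad
\int_{\Omega_r}|\xi|^p\,dx\le Cr,\qquad \sum_{B\in\mathcal{B}_\rho}M_B\le C\rho .
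\end{equation}
\end{lemma}

\begin{proof}
If $x\in5B\setminus\Omega$, then $x+z\notin\Omega$. Hence $\eta\,\delta_zu_0\in W^{1,p}_0(\Omega)$.
Testing $-\dv\sigma=f$ with this function, and using
$\int\eta\,\delta_z(\hW(\xi))=\int(\delta_{-z}\eta)\hW(\xi)$, we get (\ref{identity}).
Take $0\le\eta\le1$ with $\eta=1$ on $4B$ and $|\nabla\eta|\le C/\rho$. Then (\ref{crude})
follows from
\begin{equation}\label{two-norms}
\|\sigma\nabla\eta-\eta f\|_{L^q}\le C\rho^{-1}M_B^{1/q},\qquad
\|\delta_zu_0\|_{L^p(5B)}\le|z|\,M_B^{1/p}.
\end{equation}

The first bound in (\ref{layer}) is trivial unless $2(1+L)r\le\rho$. In that case we apply
(\ref{crude}) with $\vartheta=L$ and $z=-2(1+L)r\,e_d$. On $2B\cap\Omega_r$ we have
$\xi(\cdot+z)=0$, and so $D_z=(p-1)\hW(\xi)$, which proves the bound.
The second bound follows for $r\le1/2$ by summing over $\mathcal{B}_1$, and for $r>1/2$ from
(\ref{normal}). It implies the third, because the balls $8B$ have bounded overlap.
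\end{proof}

\begin{lemma}\label{lemma-bad}
If $\Omega$ is regular, there is $\nu>0$ such that for all small $\rho$,
$$
\sum\big\{M_B:\ B\in\mathcal{B}_\rho\text{ is not $\rho^\nu$-flat}\big\}\le C\rho^{1+\nu}.
$$
\end{lemma}

\begin{proof}
In a $C^{1,\alpha}$ domain the sum is empty for $\nu=\alpha/2$. So let $\Omega$ be convex and
$m=1$, and take $\nu=\frac14\min\{1,(q-1)/d\}$.

We first count the balls in the sum. If $\psi$ is convex on $\R^{d-1}$, the oscillation of
$\nabla\psi$ on a ball of radius $s/4$ is at most $Cs^{2-d}$ times the mass of $\Delta\psi$ on
the concentric ball of radius $s$. (Subtract a supporting affine function at the center. The
spherical mean is then a convex function of $s$ that vanishes at $0$, so it is at most $s$ times
its derivative.) In a chart of unit size the total mass of $\Delta\psi$ is bounded.
Hence any unit ball contains the centers of at most $C\rho^{3/2-d}$ members of $\mathcal{B}_\rho$
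that fail to be $\rho^{1/2}$-flat.

Next we prove a decay estimate for $e(R)=\int_{B_R}|\xi|^p$, where $B_R=B(x_0,R)$,
$x_0\in\partial\Omega$ and $R\le1$. Let $g-u_0\in W_0^{1,p}(\Omega\cap B_R)$ and
$\mathcal{L}_0(g)=0$ in $\Omega\cap B_R$, so that $\int_{B_R}|\nabla g|^p\le Ce(R)$.
We use the local boundedness of subsolutions, the comparison principle and Caccioppoli's
inequality for scalar equations \cite[Chapter 3]{HKM}.
Since $g$ vanishes on half of $B_R$, the first of these and Poincar\'e's inequality give
$|g|\le CR\,(R^{-d}e(R))^{1/p}$ in $B_{R/2}$.
Let $|\cdot|_*$ be the norm dual to $(p\hW)^{1/p}$, and let $\phi'(s)=s^{(1-d)/(p-1)}$.
The function $\phi(|x|_*)$ has flux $x/|x|_*^{d}$, which is divergence free for $x\ne0$.
By convexity, some ball $\{|x-x_1|_*<cR\}$ lies outside $\Omega$ and has $x_0$ on its boundary.
Comparing $\pm g$ with a multiple of $\phi(|x-x_1|_*)-\phi(cR)$ in
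$\Omega\cap\{|x-x_1|_*<2cR\}$, with $c$ small, we obtain
$$
|g(x)|\le C|x-x_0|\,(R^{-d}e(R))^{1/p}\quad\text{ in } B_{R/2}.
$$
Therefore $\int_{B_{\kappa R}}|\nabla g|^p\le C\kappa^de(R)$ for $0<\kappa<1/4$. Also,
$$
\int_{B_R}\hb(\xi,\nabla g)\,dx=\int_{B_R}f\,(u_0-g)\,dx\le CR\,\|f\|_{L^q(B_R)}\,e(R)^{1/p}.
$$
By (\ref{coercive}) and Young's inequality we arrive at
$$
e(\kappa R)\le C\kappa^de(R)+C_\kappa R^q\int_{B_R}|f|^q\,dx .
$$
Fix $\kappa$ with $C\kappa^\nu\le1$ and iterate. For $B=B(x_0,\rho)$ this gives
$$
M_B\le C\sum_R(\rho/R)^{d-\nu}R^q\int_{B(x_0,R)}\big(|\xi|^p+|f|^q\big)\,dx,
$$
where $R$ runs over those of the numbers $1,\kappa,\kappa^2,\dots$ that are at least $8\rho$.

At most $C\min\{(R/\rho)^{d-1},\rho^{3/2-d}\}$ of the balls in the statement have their centers
within distance $R$ of a given point. By (\ref{normal}), the sum is thus bounded by
$$
C\rho^{1-\nu}\sum_RR^{q-1}\min\{1,\rho^{1/2}R^{1-d}\}
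\le C\rho^{1+\nu}\sum_RR^{q-1-4\nu(d-1)}\le C\rho^{1+\nu},
$$
where we used $\min\{1,s\}\le s^{4\nu}$.
\end{proof}

For $0<r\le1$, let $\mathcal{P}_r$ be the family of balls of radius $r/8$ whose centers form a
maximal $r/32$-separated subset of $U_r$. These balls have bounded overlap and lie in
$\{r/8\le\ell\le5r\}$. A subscript $P$ denotes the mean over $P$.

\begin{lemma}\label{lemma-flat}
For $0<r\le1$,
\begin{equation}\label{oscillation}
\sum_{P\in\mathcal{P}_r}\int_P\big(|\xi-\xi_P|^p+|\sigma-\sigma_P|^q\big)\,dx\le Cr^{1+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Z=(\xi,\sigma)$, and for a pair of matrices put $[(\zeta,\tau)]=|\zeta|^p+|\tau|^q$.
With $\beta=0$ the estimate follows from (\ref{layer}). We may therefore assume that $\Omega$ is
regular and $r$ is small. Let $\rho=\sqrt r$ and $\vartheta=\rho^\nu$.
Each $P\in\mathcal{P}_r$ lies in $B\cap\Omega_{5r}$ for some $B\in\mathcal{B}_\rho$, and
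$\sum_{P\subset B}\int_P[Z-Z_P]\le C\rho M_B$ by (\ref{layer}).
In view of Lemma \ref{lemma-bad} and the last bound in (\ref{layer}), it is enough to prove
\begin{equation}\label{flat-goal}
\sum_{P\subset B}\int_P[Z-Z_P]\,dx\le C\rho^{1+\beta}M_B
\quad\text{ if $B$ is $\vartheta$-flat}.
\end{equation}

We start with the tangential directions. For $|z'|\le r$ let $z^\pm=(\pm z',-\vartheta r)$.
Lemma \ref{lemma-shift} applies to both vectors, and $|z^++z^-|=2\vartheta r$.
Take $\eta\in C_0^\infty(2B)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and
$\rho|\nabla\eta|+\rho^2|\nabla^2\eta|\le C$. The identity
$\delta_{z^+}+\delta_{z^-}=\delta_{z^++z^-}-\delta_{z^-}\delta_{z^+}$ gives
$$
|\delta_{-z^+}\eta+\delta_{-z^-}\eta|\le C\rho(\vartheta+\rho)
$$
and
$$
\|\delta_{z^+}u_0+\delta_{z^-}u_0\|_{L^p(2B)}
\le2\vartheta rM_B^{1/p}+2r\|\delta_{z^+}\xi\|_{L^p(3B)}
\le Cr\big(\vartheta+\rho^{\gamma/p}\big)M_B^{1/p},
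$$
the last step by (\ref{crude}) and (\ref{coercive}).
We add the identities (\ref{identity}) for $z^+$ and $z^-$ and use the first bound in
(\ref{two-norms}). Since $D_{z^-}\ge0$, the result is $\int_BD_{z^+}\le C\rho^{1+\beta}M_B$.
Now define
$$
G(x)=\fint_{|z'|<r}\Big\{[\delta_{z^+}Z(x)]+r^q|f(x+z^+)|^q\Big\}\,dz' .
$$
By (\ref{coercive}), the first bound in (\ref{layer}), and
$r^q\int_{2B}|f|^q\le\rho^qM_B$, we conclude that
\begin{equation}\label{G-small}
\int_{B\cap\Omega_{5r}}G\,dx\le C\rho^{1+\beta}M_B .
\end{equation}

The normal direction is handled by the equation.
Let $Tg(x)=\int\phi(z')g(x+z^+)\,dz'$, where $\phi$ is a smooth probability density supported in
$\{|z'|<r\}$ with $\phi+r|\nabla\phi|\le Cr^{1-d}$. Then
$$
[TZ-Z]+\sum_{i<d}[r\,\partial_iTZ]\le CG .
$$
Let $P\subset B$. On $P$ we have $x_d-\psi(x')\ge r/8>2\vartheta r$, so $x+z^+\in\Omega$. Hence,
in $P$,
$$
\partial_dT\xi_i=\partial_iT\xi_d\quad(i<d),\qquad
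\partial_dT\sigma_d=-Tf-\sum_{i<d}\partial_iT\sigma_i .
$$
It follows that $\sum_{i<d}|r\nabla T\xi_i|^p+|r\nabla T\sigma_d|^q\le CG$ in $P$.
By Poincar\'e's inequality, the function
$$
Q(x,y)=\sum_{i<d}|\xi_i(x)-\xi_i(y)|^p+|\sigma_d(x)-\sigma_d(y)|^q
$$
satisfies $\int_P\fint_PQ\le C\int_PG$.
In $\hb(\xi(x),\xi(y))=(\sigma_i(x)-\sigma_i(y))\cdot(\xi_i(x)-\xi_i(y))$, each term has a factor
that occurs in $Q$. With $N=|\xi(x)|^p+|\xi(y)|^p$ we thus have $Q\le CN$ and
$\hb\le CN(Q/N)^{1/\max\{p,q\}}$. By (\ref{coercive}),
$$
[Z(x)-Z(y)]\le CN^{1-\gamma'}Q^{\gamma'},\qquad \gamma'=\gamma/\max\{p,q\}.
$$
Jensen's and H\"older's inequalities now bound the left side of (\ref{flat-goal}) by
$$
C\Big(\int_{B\cap\Omega_{5r}}|\xi|^p\,dx\Big)^{1-\gamma'}
\Big(\int_{B\cap\Omega_{5r}}G\,dx\Big)^{\gamma'} .
$$
Together with (\ref{layer}) and (\ref{G-small}), this proves (\ref{flat-goal}).
\end{proof}

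The next theorem is our substitute for a bound on the second derivatives of $u_0$.

\begin{thm}\label{thm-regularity}
For $0<r\le1$ and $|z|\le r/100$,
\begin{equation}\label{regularity}
\int_{U_r}\hb\big(\xi(x+z),\xi(x)\big)\,dx\le C|z|^2r^{\beta-1}.
\end{equation}
\end{thm}

\begin{proof}
For each $P\in\mathcal{P}_r$ choose $\eta\in C_0^\infty(\frac12P)$ with $0\le\eta\le1$, $\eta=1$
on $\frac14P$ and $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$, and put $g=\delta_zu_0-\xi_Pz$ on
$\frac12P$. In this proof all integrals and norms are taken over the disjoint union of the balls.
The left side of (\ref{regularity}) is at most
\begin{equation}\label{caccioppoli}
I:=\int\eta^2\,\delta_z\sigma\cdot\delta_z\xi
=\int\delta_zf\cdot\eta^2g-\int\delta_z\sigma\cdot\big(g\otimes\nabla\eta^2\big),
\end{equation}
where we tested $-\dv\delta_z\sigma=\delta_zf$ with $\eta^2g$.
By Lemma \ref{lemma-flat} and (\ref{normal}), we can fix $\beta$ so that
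$$
\|g\|_{L^p}\le C|z|\,r^{\frac1p+\beta},\qquad
\|\sigma-\sigma_P\|_{L^q}+r\|f\|_{L^q}\le Cr^{\frac1q+\beta},
$$
and also $r^2\|\nabla f\|_{L^q}\le Cr^{\frac1q+\beta}$ if $p>2$.
Put $A=|z|\,r^{\beta-1/2}$. It suffices to show that $I\le C(AI^{1/2}+A^2)$.

If $p>2$, then $\bar q=2$, and (\ref{structure}) and (\ref{layer}) give
$\|\eta\,\delta_z\sigma\|_{L^q}\le Cr^{\frac1q-\frac12}I^{1/2}$.
The last integral in (\ref{caccioppoli}) is therefore bounded by $CAI^{1/2}$.
The one before it is at most $|z|\,\|\nabla f\|_{L^q}\|g\|_{L^p}\le CA^2$.

If $p\le2$, then $\bar p=2$, and we have instead
$\|\eta\,\delta_z\xi\|_{L^p}\le Cr^{\frac1p-\frac12}I^{1/2}$.
On the right of (\ref{caccioppoli}) we replace $\sigma$ by $\sigma-\sigma_P$ and move the
differences onto $\eta^2g$ and $g\otimes\nabla\eta^2$. Since $\nabla g=\delta_z\xi$, this yields
$$
I\le C|z|\big(\|f\|_{L^q}+r^{-1}\|\sigma-\sigma_P\|_{L^q}\big)
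\big(\|\eta\,\delta_z\xi\|_{L^p}+r^{-1}\|g\|_{L^p}\big)\le C(AI^{1/2}+A^2),
$$
as required.
\end{proof}

\section{Convergence rates for energies}

In this section we prove Theorem \ref{thm-B}. We keep the setting of Section 2, including
(\ref{normal}), and assume for now that $\e\le10^{-6}$.

Let $r_j=2^{-j}$, and let $n$ be the largest integer with $r_n\ge10^6\e$. For $0\le j\le n$ set
$$
h_j=(\e r_j)^{1/2},\qquad t_j=\frac{h_j}{r_j}=\frac{\e}{h_j}\le10^{-3}.
$$
Note that
\begin{equation}\label{sum}
t_j^2\,r_j=\e\qquad\text{and}\qquad \e\sum_{j=0}^nr_j^\beta\le C\omega(\e).
\end{equation}
Choose a smooth partition of unity $\{\theta_j\}_{j\ge0}$ on $\Omega$, with $\theta_j\ge0$
supported in $V_j=\{r_j/3\le\ell\le3r_j\}$ and $|\nabla^s\theta_j|\le Cr_j^{-s}$ for $s\le4$.
Put
$$
\theta_*=\sum_{j>n}\theta_j,\qquad \Omega_*=\Omega_{3r_n},\qquad V_j'=V_j\setminus\Omega_* .
$$
Then $\theta_*=0$ on $\Omega\setminus\Omega_*$, and $\Omega_*$ meets only boundedly many $V_j$
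with $j\le n$, all with $r_j\le C\e$. From now on, sums in $j$ run from $0$ to $n$.

Fix a smooth even probability density $\varphi$ supported in the unit ball, and let
$\varphi_j(x)=h_j^{-d}\varphi(x/h_j)$. The operators
$$
K^j_ig(x)=\int\varphi_j(z)\int_0^1z_i\,g(x+sz)\,ds\,dz
$$
commute with derivatives, annihilate constants, and satisfy
$\partial_iK_i^jg=\varphi_j*g-g$.
For a family $\Phi_\zeta(y)$ of periodic functions with $\Phi_0=0$, define
$$
\av{\Phi}_j(x)=\int\varphi_j(x-\tilde x)\,\Phi_{\xi(\tilde x)}(x/\e)\,d\tilde x,
\qquad \av{\Phi}=\sum_j\theta_j\av{\Phi}_j .
$$
Let $\av{\Phi}_{j,i}$ denote the same integral with $\partial_i\varphi_j$ in place of $\varphi_j$.
For each $x\in\Omega$, $\av{\Phi}(x)$ is the mean of $\zeta\mapsto\Phi_\zeta(x/\e)$ with respect to
a probability measure, in which the remaining mass $\theta_*(x)$ is placed at $\zeta=0$.

Our trial function and trial flux are
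\begin{equation}\label{trial}
\aligned
v&=u_0+\sum_j\theta_j\big(K_l^j\xi_l+\e\av{\chi}_j\big),\\
\tau_i&=\sigma_i+\partial_l\sum_j\theta_j\big(K^j_l\sigma_i-K^j_i\sigma_l+\e\av{S^{il}}_j\big).
\endaligned
\end{equation}
Using $K^j_l\xi_l=\varphi_j*u_0-u_0$, the equation $\partial_l\sigma_l=-f$, and (\ref{flux}), we
find that
\begin{equation}\label{split}
\nabla v=\av{E}+R,\qquad \tau=\av{F}+R',
\end{equation}
where
$$
\aligned
R_i&=\theta_*\xi_i+\sum_j\Big\{\partial_i\theta_j\,K^j_l\xi_l
+\e\,\theta_j\av{\chi}_{j,i}+\e\,\partial_i\theta_j\av{\chi}_j\Big\},\\
R'_i&=\theta_*\sigma_i+\sum_j\Big\{\partial_l\theta_j\big(K^j_l\sigma_i-K^j_i\sigma_l\big)
+\e\,\theta_j\av{S^{il}}_{j,l}+\e\,\partial_l\theta_j\av{S^{il}}_j+\theta_jK_i^jf\Big\}.
\endaligned
$$

\begin{lemma}\label{lemma-average}
Let $\Psi(\zeta,\zeta',y)\ge0$ be measurable and periodic in $y$. Then for $j\le n$,
$$
\aligned
\int_{V_j}\fint_{|z|<h_j}\fint_{|\tilde z|<3h_j}
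&\Psi\big(\xi(x+z),\xi(x+\tilde z),x/\e\big)\,d\tilde z\,dz\,dx\\
&\le C\sup_{|z|\le4h_j}\int_{U_{r_j}}\int_Y\Psi\big(\xi(x),\xi(x+z),y\big)\,dy\,dx .
\endaligned
$$
\end{lemma}

\begin{proof}
Use $x+z\in U_{r_j}$ and $\tilde z-z\in B(0,4h_j)$ as variables in place of $z$ and $\tilde z$.
Then $x$ occurs only in the last argument of $\Psi$, and it is averaged over a ball of radius
$h_j\ge\e$. Such an average is at most $C$ times the mean over $Y$.
\end{proof}

If $V_j$ meets $V_{j'}$, then $h_j/3\le h_{j'}\le3h_j$. So Lemma \ref{lemma-average} also controls
averages against $\varphi_j(z)\varphi_{j'}(\tilde z)$.

\begin{lemma}\label{lemma-remainder}
One has $\int_{\Omega_*}(|R|^p+|R'|^q)\,dx\le C\e$, and for $j\le n$,
\begin{equation}\label{remainder}
\aligned
\|R\|_{L^p(V_j')}&\le Ct_j^2\,r_j^{\frac1p+\beta},&
\|R'\|_{L^q(V_j')}&\le Ct_j\,r_j^{\frac1q+\beta}&&\text{ if } p\le2,\\
\|R\|_{L^p(V_j')}&\le Ct_j\,r_j^{\frac1p+\beta},&
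\|R'\|_{L^q(V_j')}&\le Ct_j^2\,r_j^{\frac1q+\beta}&&\text{ if } p>2 .
\endaligned
\end{equation}
If $p\le2$, then also $\|v-u_0\|_{L^p(\Omega)}\le C\e$.
\end{lemma}

\begin{proof}
Let $\kappa_j=t_j^2r_j^\beta$, with $\beta$ from Theorem \ref{thm-regularity}.
For $|z|\le4h_j$, that theorem and (\ref{layer}) give
\begin{equation}\label{input}
\int_{U_{r_j}}\hb\big(\xi,\xi(\cdot+z)\big)\,dx\le Cr_j\kappa_j,\qquad
\int_{U_{r_j}}\big(|\xi|^p+|\xi(\cdot+z)|^p\big)\,dx\le Cr_j .
\end{equation}
We claim that, whenever $V_j$ meets $V_{j'}$ and $j,j'\le n$,
\begin{equation}\label{three}
h_j^{-1}\|K_l^j\xi\|_{L^p(V_j)}+h_j\|\av{\chi}_{j,i}\|_{L^p(V_j)}
+\|\av{\chi}_j-\av{\chi}_{j'}\|_{L^p(V_j)}\le Cr_j^{1/p}\kappa_j^{1/\bar p}.
\end{equation}
Since $K^j_l$ annihilates constants, the first term is at most
$\sup_{|z|\le h_j}\|\delta_z\xi\|_{L^p(V_j)}$, and we use (\ref{structure}) and (\ref{input}).
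Since $\int\partial_i\varphi_j=0$ and $\int\varphi_j=\int\varphi_{j'}=1$, the functions
$h_j|\av{\chi}_{j,i}|$ and $|\av{\chi}_j-\av{\chi}_{j'}|$ are both bounded by
$$
C\fint_{|z|<h_j}\fint_{|\tilde z|<3h_j}
\big|\chi_{\xi(x+z)}(x/\e)-\chi_{\xi(x+\tilde z)}(x/\e)\big|\,d\tilde z\,dz .
$$
So the other two terms are controlled by Lemma \ref{lemma-average}, (\ref{corrector}) and
(\ref{input}). This proves (\ref{three}). In the same way,
$\|\av{\chi}_j\|_{L^p(V_j)}\le Cr_j^{1/p}$.

On $V_j'$ we have $\theta_*=0$ and $\sum_{j'}\nabla\theta_{j'}=0$. There the last part of $R_i$
equals $\e\sum_{j'}\partial_i\theta_{j'}(\av{\chi}_{j'}-\av{\chi}_j)$. Thus (\ref{three}) yields
$$
\|R\|_{L^p(V_j')}\le Ct_j\,r_j^{1/p}\kappa_j^{1/\bar p}.
$$
Repeating the argument with $\sigma$, $S$, $q$ in place of $\xi$, $\chi$, $p$, we get
$$
\Big\|R_i'-\sum_{j'}\theta_{j'}K_i^{j'}f\Big\|_{L^q(V_j')}\le Ct_j\,r_j^{1/q}\kappa_j^{1/\bar q}.
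$$
By (\ref{normal}), $\|K^j_if\|_{L^q(V_j)}$ is at most $Ch_j=Ct_jr_j$, and at most
$Ch_j^2=Ct_j^2r_j^2$ if $p>2$.
Now (\ref{remainder}) follows, because $\bar p=2$ for $p\le2$ and $\bar q=2$ for $p>2$.

On $\Omega_*$ no cancellation is needed. Only boundedly many terms of $R$ and $R'$ are present
there, and by the above bounds and (\ref{layer}) their norms are at most $C\e^{1/p}$ and
$C\e^{1/q}$ respectively. Finally, for $p\le2$,
$\|v-u_0\|_{L^p}\le C\sum_j(h_jt_j+\e)\,r_j^{1/p}\le C\e$.
\end{proof}

Let $w=\av{W(\cdot,E)}$. By Euler's identity and (\ref{legendre}),
\begin{equation}\label{moments}
\av{F\cdot E}=p\,w,\qquad \av{W^*(\cdot,F)}=(p-1)\,w,\qquad \av{|E|^p+|F|^q}\le Cw .
\end{equation}

\begin{lemma}\label{lemma-w}
One has $\int_{V_j}w\,dx\le Cr_j$ for $j\le n$, $\int_{\Omega_*}w\,dx\le C\e$, and
\begin{equation}\label{w-estimates}
\int_\Omega\big|p\,w-\av{F}\cdot\av{E}\big|\,dx
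+\Big|\int_\Omega w\,dx-\mathcal{E}_0(u_0)\Big|\le C\omega(\e).
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds come from Lemma \ref{lemma-average} and (\ref{layer}).
The covariance $\av{F\cdot E}-\av{F}\cdot\av{E}$ is half the mean of
$b(x/\e;E_\zeta,E_{\zeta'})$ over two independent copies $\zeta,\zeta'$.
By Lemma \ref{lemma-average}, the formula for $\hb$ in Lemma \ref{lemma-cell}, and (\ref{input}),
its integral over $V_j'$ is at most $Cr_j\kappa_j=C\e r_j^\beta$. On $\Omega_*$ it is bounded by
$Cw$. By (\ref{sum}), this takes care of the first term in (\ref{w-estimates}).

For the second term, write $W(\cdot,E_\zeta)-\hW(\zeta)=\Delta^2g_\zeta$, with $g_\zeta$ periodic
and $\|g_\zeta\|_{L^1(Y)}\le C|\zeta|^p$. Four integrations by parts give
$$
\Big|\int\theta_j(x)\,\varphi_j(x-\tilde x)\,(\Delta^2g_\zeta)(x/\e)\,dx\Big|\le Ct_j^4|\zeta|^p .
$$
We put $\zeta=\xi(\tilde x)$ and integrate over $\tilde x\in U_{r_j}$.
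Since $\sum_jt_j^4r_j=\sum_j\e^2/r_j\le C\e$, we obtain
$$
\int_\Omega w\,dx=\sum_j\int\theta_j\,\big(\varphi_j*\hW(\xi)\big)\,dx+O(\e).
$$
Because $\varphi_j$ is even,
$$
\int\theta_j\big(\varphi_j*\hW(\xi)-\hW(\xi)\big)\,dx
=-\frac12\int\varphi_j(z)\int\delta_z\theta_j\ \delta_z\big(\hW(\xi)\big)\,dx\,dz .
$$
By (\ref{W-diff}) and (\ref{input}), this is bounded in absolute value by
$Ct_jr_j\kappa_j^{1/2}\le C\e r_j^{\beta}$.
It remains to sum in $j$ and to note that $\int\theta_*\hW(\xi)\le C\e$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-B}]
Let $t=t_0\mu$. The substitution $u\mapsto tu(\cdot/t)$ replaces $\Omega$, $\e$, $f$ by
$t\Omega$, $t\e$, $t^{-1}f(\cdot/t)$, and multiplies both energies by $t^d$.
Both sides of (\ref{energy}) are homogeneous of degree $q$ in $f$, and
\begin{equation}\label{J0}
J_0(f)=\int_\Omega f\cdot u_0\,dx-\mathcal{E}_0(u_0)=(p-1)\,\mathcal{E}_0(u_0).
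\end{equation}
So it suffices to prove $|J_\e(f)-J_0(f)|\le C\omega(\e)$ in the dilated domain, under
(\ref{normal}). As $J_\e(f)\approx J_0(f)$, we may assume that $\e\le10^{-6}$.

By Lemmas \ref{lemma-remainder} and \ref{lemma-w}, $v\in W_0^{1,p}(\Omega)$ and
$\tau\in L^q(\Omega)$. The sum defining $\tau$ in (\ref{trial}) is skew in $(i,l)$, so
$-\dv\tau=f$. We omit the argument $x/\e$ in $W$ and $W^*$. By (\ref{def-J}) and Young's
inequality,
\begin{equation}\label{sandwich}
\int_\Omega\big(f\cdot v-W(\nabla v)\big)\,dx\le J_\e(f)\le\int_\Omega W^*(\tau)\,dx,
\qquad \int_\Omega\tau\cdot\nabla v\,dx=\int_\Omega f\cdot v\,dx .
\end{equation}
Let $H=w+|R|^p+|R'|^q$. Then $|\nabla v|^p+|\tau|^q\le CH$, $\int_{V_j'}H\le Cr_j$ and
$\int_{\Omega_*}H\le C\e$. Define
$$
X=\begin{cases}
H^{1/p}|R'|+H^{1-2/p}|R|^2&\text{ if } p>2,\\
H^{1/q}|R|+H^{1-2/q}|R'|^2&\text{ if } p\le2 .
\end{cases}
$$
By (\ref{remainder}) and H\"older's inequality,
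$\int_{V_j'}X\le Ct_j^2r_j^{1+\beta}$. Since $X\le2H$, we see from (\ref{sum}) that
\begin{equation}\label{X}
\int_\Omega X\,dx\le C\omega(\e).
\end{equation}

Suppose first that $p>2$. By (\ref{holder}),
$$
W(E_\zeta+R)\le W(E_\zeta)+F_\zeta\cdot R+C(|E_\zeta|+|R|)^{p-2}|R|^2 .
$$
Averaging in $\zeta$ and using Jensen's inequality, we get $W(\nabla v)\le w+\av{F}\cdot R+CX$.
The term $\av{F}\cdot R$ need not be small, but by (\ref{split}) it also occurs in
$\tau\cdot\nabla v$, and it cancels:
$$
\tau\cdot\nabla v-W(\nabla v)\ge\av{F}\cdot\av{E}-w-CX .
$$
On the other hand, by Jensen's inequality and (\ref{moments}),
$$
W^*(\tau)\le W^*(\av{F})+CH^{1/p}|R'|\le(p-1)w+CX .
$$
Inserting these two bounds in (\ref{sandwich}), and using (\ref{w-estimates}) and (\ref{X}), we
obtain $J_\e(f)=(p-1)\mathcal{E}_0(u_0)+O(\omega(\e))$. By (\ref{J0}) this is the claim.

If $p\le2$, the same reasoning with $W$ and $W^*$ exchanged gives
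$$
W(\nabla v)\le w+CX,\qquad
W^*(\tau)-\tau\cdot\nabla v\le(p-1)w-\av{F}\cdot\av{E}+CX .
$$
Now (\ref{sandwich}), (\ref{w-estimates}) and (\ref{X}) show that
$$
J_\e(f)=\int_\Omega f\cdot v\,dx-\mathcal{E}_0(u_0)+O(\omega(\e)).
$$
Since $\|v-u_0\|_{L^p}\le C\e$, the claim again follows from (\ref{J0}).
\end{proof}

\section{Convergence rates for variational eigenvalues}

We return to the original domain and derive Theorem \ref{thm-A}.
For $\e\ge0$ and $f\in L^q(\Omega;\R^m)$, let $T_\e(f)$ be the maximizer in (\ref{def-J}), and let
$$
\|f\|_\e=\max_{u\in W_0^{1,p}\setminus\{0\}}
\frac{\int_\Omega f\cdot u\,dx}{(p\,\mathcal{E}_\e(u))^{1/p}}=\big(qJ_\e(f)\big)^{1/q}.
$$
For $f\ne0$ this maximum is attained at $u=T_\e(f)\neq0$. The map $T_\e:L^q\to W^{1,p}_0$ is odd.
It is continuous by (\ref{structure}), as one sees by testing the difference of two equations with
the difference of their solutions.

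\begin{lemma}\label{lemma-inverse}
Let $\e\ge0$, let $g\in W^{1,p}_0(\Omega;\R^m)$ with $\|g\|_{L^p}=1$, and set $f=|g|^{p-2}g$ and
$\Pi_\e(g)=T_\e(f)/\|T_\e(f)\|_{L^p}$. Then
\begin{equation}\label{inverse}
p\,\mathcal{E}_\e\big(\Pi_\e(g)\big)\le\|f\|_\e^{-p}\le p\,\mathcal{E}_\e(g).
\end{equation}
Moreover, $\Pi_\e(\mathcal{C})\in\Gamma_k$ for every $\mathcal{C}\in\Gamma_k$.
\end{lemma}

\begin{proof}
We have $\|f\|_{L^q}=\int f\cdot g=1$. The choice $u=g$ in the definition of $\|f\|_\e$ gives the
second inequality. The maximizer $u=\Pi_\e(g)$ satisfies $\int f\cdot u\le1$, which gives the
first. The last assertion holds because an odd continuous map does not decrease the genus.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-A}]
Since $\mathcal{E}_\e\approx\mathcal{E}_0$, we have
$\lambda_{\e,k}\approx\lambda_{0,k}\ge c$ and $\|f\|_\e\approx\|f\|_0$.
Let $\mu=\max\{1,\lambda_{0,k}^{1/p}\}$, so that $\mu^p\approx\lambda_{0,k}$. We must show that
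\begin{equation}\label{relative}
|\lambda_{\e,k}-\lambda_{0,k}|\le C\omega(\e\mu)\,\lambda_{0,k},
\end{equation}
and for this we may assume that $\omega(\e\mu)$ is small.

Let $(s,s')$ be either $(\e,0)$ or $(0,\e)$, and let $\lambda_{s,k}<\lambda\le2\lambda_{s,k}$.
Choose $\mathcal{C}\in\Gamma_k$ on which $p\,\mathcal{E}_s\le\lambda$.
Let $g\in\mathcal{C}$ and $f=|g|^{p-2}g$. By (\ref{inverse}),
$$
\|f\|_s\ge\lambda^{-1/p}\ge c\,\mu^{-1}.
$$
Also $\|f\|_{L^q}=1$, and if $p>2$,
$$
\|\nabla f\|_{L^q}\le C\|g\|_{L^p}^{p-2}\|\nabla g\|_{L^p}\le C\mu .
$$
Hence the expression in braces in (\ref{energy}) is at most $C\|f\|_s^q$, and Theorem \ref{thm-B}
gives
$$
\|f\|_{s'}^q\ge\big(1-C\omega(\e\mu)\big)\|f\|_s^q
\ge\big(1-C\omega(\e\mu)\big)\lambda^{-q/p}.
$$
Applying Lemma \ref{lemma-inverse} once more, now with parameter $s'$, we find that
$p\,\mathcal{E}_{s'}\le(1+C\omega(\e\mu))\lambda$ on the set $\Pi_{s'}(\mathcal{C})\in\Gamma_k$.
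Letting $\lambda\downarrow\lambda_{s,k}$, we obtain
$$
\lambda_{s',k}\le\big(1+C\omega(\e\mu)\big)\lambda_{s,k}.
$$
The two choices of $(s,s')$ give (\ref{relative}).
\end{proof}

\begin{remark}\label{remark-weight}
The proof uses only that $\Gamma_k$ is preserved by odd continuous maps. It therefore applies to
the eigenvalues defined by the cohomological index, or by odd images of spheres.
It also covers the problem $\mathcal{L}_\e(u)=\lambda V(x/\e)|u|^{p-2}u$, where $V$ is periodic
and bounded between positive constants, with the mean $\overline V$ as the limiting weight.
Indeed, it is shown in \cite[Section 3]{FPS2} that
$$
\Big|\int_\Omega\big(V(x/\e)-\overline V\big)|u|^p\,dx\Big|
\le C\e\,\|u\|_{L^p}^{p-1}\|\nabla u\|_{L^p}\quad\text{ for } u\in W^{1,p}_0(\Omega),
$$
so replacing $V(x/\e)$ by $\overline V$ changes the $k$-th eigenvalue by at most
$C\e\lambda_{0,k}^{1+1/p}$.
\end{remark}

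\section{Optimality}

Here $m=1$, and we construct the two examples of Theorem \ref{thm-C}.
For the first one we need the following known facts.
The first eigenvalue of $\mathcal{L}_\e$ is simple for each $\e\ge0$.
The nonnegative first eigenfunctions $u_\e$ with $\|u_\e\|_{L^p}=1$ converge weakly in
$W^{1,p}_0(\Omega)$ to the corresponding eigenfunction $u_0$ of $\mathcal{L}_0$, and
$a(x/\e,\nabla u_\e)$ converges weakly in $L^q$ to $\ha(\nabla u_0)$
(see \cite{BCR} and \cite[Sections 2--4]{FPS1}).
Finally, a nonnegative supersolution of $\mathcal{L}_0$ in a connected open set is either
positive a.e.\ or identically zero, by the weak Harnack inequality \cite[Chapter 3]{HKM}.

\begin{proof}[\bf Proof of Theorem \ref{thm-C}]
(i) For $0<s<1$, let $A_s$ be the $1$-periodic function equal to $(2s)^{p-1}$ on $(0,s)$ and to
$(2-2s)^{p-1}$ on $(s,1)$. Put
$$
p\,W(y,\zeta)=A_s(y_1)|\zeta_1|^p+\sum_{i\ge2}|\zeta_i|^p .
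$$
Condition (\ref{structure}) holds for each summand as a function of one variable, and hence for
the sum by H\"older's inequality. The corrector depends on $y_1$ only, and
$\int_0^1A_s^{-1/(p-1)}=1$. Therefore $p\,\hW(\zeta)=\sum_i|\zeta_i|^p$ for every $s$.

Let $\Omega$ be a smooth bounded convex domain containing $0$, such that
$\Omega\cap B=\{x_1<1\}\cap B$ for some ball $B$ centered on $\{x_1=1\}$.
The functional
$$
\mathcal{F}(\phi)=\int_\Omega\big(\ha(\nabla u_0)\cdot\nabla\phi
-\lambda_{0,1}u_0^{p-1}\phi\big)\,dx,\qquad \phi\in C_0^\infty(B),
$$
is not zero. Otherwise the extension of $u_0$ by zero would be a supersolution in $B$ that is
positive on one half of $B$ and vanishes on the other.
Since $p>1$, a small multiple of a suitable $\phi$ satisfies
$$
p\,\mathcal{F}(\phi)+2^{p-1}\int_{\{x_1=1\}}|\phi|^p=-c_0<0 .
$$
Neither $\phi$ nor $c_0$ depends on $s$. Fix $s$ so that $p\,s\,\lambda_{0,1}<c_0$.

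Let $1/\e$ be a large integer, and let $\Omega'=(1+s\e)\Omega\supset\Omega$.
Define $g\in W_0^{1,p}(\Omega')$ by
$$
g=u_\e+\e\phi\ \text{ in }\Omega,\qquad
g=\e\phi\,\Big(1-\frac{x_1-1}{s\e}\Big)\ \text{ in }\Omega'\setminus\Omega .
$$
By (\ref{holder}) and the convergence recalled above,
$$
\int_\Omega\big(p\,W(x/\e,\nabla g)-\lambda_{\e,1}|g|^p\big)\,dx
=p\,\e\,\mathcal{F}(\phi)+o(\e).
$$
Outside $\Omega$, the function $g$ is supported in the layer $1\le x_1\le1+s\e$. There
$A_s(x_1/\e)=(2s)^{p-1}$ and $\nabla g=-s^{-1}\phi\,e_1+O(\e)$, so
$$
\int_{\Omega'\setminus\Omega}p\,W(x/\e,\nabla g)\,dx=2^{p-1}\e\int_{\{x_1=1\}}|\phi|^p+o(\e).
$$
As $\|g\|_{L^p}\to1$, the first eigenvalue of $\mathcal{L}_\e$ in $\Omega'$ is at most
$\lambda_{\e,1}-c_0\e+o(\e)$. After scaling back to $\Omega$, this reads
$$
(1+s\e)^{-p}\,\lambda_{\e',1}\le\lambda_{\e,1}-c_0\e+o(\e),\qquad \e'=\frac{\e}{1+s\e}.
$$
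If $\lambda_{\e,1}-\lambda_{0,1}$ were $o(\e)$, it would follow that
$p\,s\,\lambda_{0,1}\ge c_0$, contrary to the choice of $s$.

(ii) Let $p\,W=A(y)|\zeta|^p$, where $A=s\in(0,1)$ on the cubes $\Z^d+(0,1/2)^d$ and $A=1$
elsewhere. Since $d\ge2$, the lines parallel to $e_i$ that miss these cubes fill at least half of
$Y$. Jensen's inequality on these lines gives
$$
\tfrac12\max_i|\zeta_i|^p\le p\,\hW(\zeta)\le|\zeta|^p .
$$
By Remark \ref{remark-weyl}, $\lambda_{0,k}\approx k^{p/d}$ with constants independent of $s$.
Let $k=k(\e)\approx\e^{-d}$ be the number of cubes $\e(z+(0,1/2)^d)$, $z\in\Z^d$, contained in
$\Omega$. Place a rescaled copy of a fixed bump function in each of them. The $L^p$ unit sphere of
their span belongs to $\Gamma_k$, and so $\lambda_{\e,k}\le Cs\,\e^{-p}$.
Since $\lambda_{0,k}\approx\e^{-p}$, a small choice of $s$ gives
$$
\lambda_{0,k}-\lambda_{\e,k}\ge\tfrac12\lambda_{0,k}\ge c\,\e\,\lambda_{0,k}^{1+1/p}
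$$
for all small $\e$.
\end{proof}

\end{document}
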